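\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\newcommand{\sF}{\mathsf F}
\newcommand{\sC}{\mathsf C}
\newcommand{\norm}[1]{\lVert#1\rVert}
\title{Best constants and extremizers for spherical\\ extension estimates over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pham and Xue proved the endpoint $L^{4(d+1)/(3d+1)}\to L^4$ extension estimate, with an unspecified constant $C_d$, for spheres in $\F_q^d$, $d=2h+1$, that contain no affine subspace of dimension $h$. For all but finitely many pairs $(d,q)$ with $d\ge5$, we show that the best constant is $(1-q^{-h})^{-(d+3)/(4d+4)}$ and that the extremizers are the modulated indicators of the largest affine subspaces of the sphere. This is false for $d=3$. More generally, for every sphere of nonzero radius in dimension $d\ge6$ and every $r\ge2+12/(d-1)$, we compute the $L^p\to L^r$ extension norm exactly for all $1\le p\le\infty$, once $q^d$ is large in terms of $r$. We also show that $C_d=1.45$ is admissible without exception, and we find the optimal constant in the associated signal recovery theorem.
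\end{abstract}

\tableofcontents

\section{Introduction}

The finite field extension problem of Mockenhaupt and Tao~\cite{MT} asks for which exponents a certain operator norm stays bounded as the field grows. Once an endpoint is known, one can ask for the value of the norm and for the functions that attain it. We study these two questions for spheres.

Let $q$ be an odd prime power, let $\chi$ be a nontrivial additive character of $\F_q$, and let $\eta_q$ be the quadratic character. Let $x\cdot\xi$ be a nondegenerate symmetric bilinear form on $\F_q^d$, $d\ge2$, such as the dot product, and put $Q(\xi)=\xi\cdot\xi$. For $j\ne0$, give the sphere $S=\{\xi:Q(\xi)=j\}$ its uniform probability measure $d\sigma$, and set
\[
 Tf(x)=(f\,d\sigma)^\vee(x)=\frac1{|S|}\sum_{\xi\in S}f(\xi)\chi(x\cdot\xi).
\]
We write $R^*_S(p\to r)$ for the norm of $T:L^p(S,d\sigma)\to L^r(\F_q^d,dc)$, where $dc$ is counting measure. An \emph{extremizer} is a nonzero function at which this norm is attained. The \emph{modulates} of $f$ are the functions $\alpha\chi(x_0\cdot\xi)f(\xi)$ with $\alpha\in\mathbb C^\times$ and $x_0\in\F_q^d$.

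A \emph{flat} is an affine subspace contained in $S$. Let $k$ be the largest dimension of a flat, call the flats of dimension $k$ \emph{maximal}, and put
\[
 \tau=q^k,\qquad \theta=\frac1{d-1-k}.
\]
Then $\theta=2/d$ for even $d$. For the dot product in dimension $d=2h+1$, we have $k=h-1$ and $\theta=2/(d+1)$ if $\eta_q((-1)^hj)=-1$, and $k=h$ and $\theta=2/(d-1)$ otherwise. Constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ are absolute unless we say otherwise.

\subsection{Earlier work}

Testing on a maximal flat shows that a uniform bound requires $r\ge(1+\theta)p'$. Iosevich and Koh~\cite{IK} proved the Stein--Tomas estimate, which lies on this critical line when $\theta=2/(d-1)$. In even dimensions, the critical estimate was proved for $r=4$ in~\cite{IKLPS} and for $p=2$ in~\cite{PXeven}. In the remaining case, Koh, Pham and Vinh~\cite{KPV} conjectured, and Pham and Xue~\cite{PX} proved, that
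\begin{equation}\label{eq:PX}
 R^*_S(p_d\to4)\le C_d,\qquad p_d=\frac{4(d+1)}{3d+1}\qquad\bigl(d=2h+1,\ \eta_q((-1)^hj)=-1\bigr).
\end{equation}
Their constant comes from an induction on the dimension followed by a dyadic summation.

The study of best constants over finite fields was begun by Gonz\'alez-Riquelme and Oliveira e Silva~\cite{GOS}. They are known for some low-dimensional paraboloids and cones~\cite{GOS,GI} and for the moment curve~\cite{B1,B2}. The closest result to ours is that of Ronda~\cite{Ronda}, who showed that constant functions maximize the $L^2\to L^4$ inequality for spheres in $\F_q^3$ that contain no line. In these results $p=2$ and $r$ is an even integer. We know of no earlier determination of the best constant at the critical exponent for $r=4$ in dimension $d\ge4$.

\subsection{The main results}

Our first theorem is the sharp form of~\eqref{eq:PX}.

\begin{theorem}\label{thm:main}
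There is an absolute constant $N$ with the following property. Let $d=2h+1\ge5$, let $Q(\xi)=\xi_1^2+\dots+\xi_d^2$, and let $\eta_q((-1)^hj)=-1$. If $q^d\ge N$, then
\[
 R^*_S(p_d\to4)=(1-q^{-h})^{-\frac{d+3}{4(d+1)}},
\]
and the extremizers are exactly the modulates of indicators of maximal flats.
\end{theorem}

In particular, under these hypotheses every nonempty $A\subseteq S$ has additive energy at most $\tau^{2/(d+1)}|A|^{(3d+1)/(d+1)}$, with equality only for maximal flats.

Theorem~\ref{thm:main} is a case of a general formula. Testing $T$ on a point, on a maximal flat and on the whole sphere gives the lower bounds
\[
 \sP(p)=q^{d/r}|S|^{-1/p'},\qquad
 \sF(p)=\Bigl(\frac{q^d}{\tau}\Bigr)^{1/r}\Bigl(\frac{\tau}{|S|}\Bigr)^{1/p'},\qquad
 \sC=\norm{(d\sigma)^\vee}_{L^r(dc)}.
\]

\begin{theorem}\label{thm:general}
For each $2<r<\infty$ there is a constant $N(r)$ with the following property. If $\theta\le1/3$, $r\ge2+6\theta$ and $q^d\ge N(r)$, then
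\begin{equation}\label{eq:formula}
 R^*_S(p\to r)=\max\{\sP(p),\sF(p),\sC\}\qquad(1\le p\le\infty).
\end{equation}
There is a unique $p_*\in(r',2)$ with $\sF(p_*)=\sC$. The extremizers are the modulates of indicators of maximal flats if $r'<p<p_*$, the modulates of $1$ if $p>p_*$, and the members of both families if $p=p_*$.
\end{theorem}

The condition $\theta\le1/3$ holds for every sphere with $d\ge6$, and for $d=5$ when $k=1$. Section~\ref{sec:sharp} shows that it is necessary when $r=4$ and $d\ge3$, and that $2+6\theta$ cannot be replaced by $2+2\theta$.

Each of these theorems leaves out finitely many pairs $(d,q)$. We have not removed these exceptions or computed $N$, and we do not determine the best constant for $d=3$. The next bound, which has a short proof, covers all cases.

\begin{theorem}\label{thm:explicit}
For every $d\ge2$, every odd $q$ and every sphere $S$, the exponent $p=4/(3-\theta)$ satisfies
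\[
 \sF(p)\le R^*_S(p\to4)\le(11/2)^{\theta/4}\,\sF(p).
\]
In particular,~\eqref{eq:PX} holds with $C_d=1.45$ for all odd $d\ge3$.
\end{theorem}

To prove Theorem~\ref{thm:general}, we first obtain a bilinear estimate with an absolute constant by averaging over isotropic subspaces. Together with the Euler--Lagrange equation, it confines an extremizer to a single scale. This step follows the pattern of concentration arguments in Euclidean restriction theory, such as~\cite{CS}. The extremizer is then either nearly a modulate of $1$, or spread over roughly $\tau$ points at most. In the second case we show that it concentrates on a flat. For large $d$ this is a stability property of Young's inequality, of the kind found by Fournier~\cite{Fournier} and by Eisner and Tao~\cite{ET}. For fixed $d$ it rests on an inequality with constant one for spheres without lines (Lemma~\ref{lem:noline}). Finally, second-order expansions exclude extremizers that are close to, but different from, these two models.

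\section{Preliminaries}

\subsection{Geometry of the sphere}

We often use the right-angle property, which is also the starting point of~\cite{PX}:
\begin{equation}\label{eq:right}
 a,\ a+v,\ a+v',\ a+v+v'\in S\quad\Longrightarrow\quad v\cdot v'=0.
\end{equation}
Indeed, the alternating sum of the four values of $Q$ is $2v\cdot v'$.

\begin{lemma}\label{lem:geometry}
Put $e=d-2k$.
\begin{enumerate}
\item[(a)] The orthogonal group is transitive on $S$, every flat lies in a maximal flat, and $e\in\{1,2,3\}$. A coset of a totally isotropic subspace meets $S$ in a flat or not at all.
\item[(b)] An affine subspace of dimension $k+1$ contains at most $2\tau$ points of $S$.
\item[(c)] If $U$ is totally isotropic of dimension $k$, then $S\cap U^\perp$ is a union of cosets of $U$. They form a sphere $S_U$ without lines in the nondegenerate $e$-dimensional space $U^\perp/U$.
\end{enumerate}
\end{lemma}
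\begin{proof}
The flats through $z\in S$ are the sets $z+U$ with $U\subseteq z^\perp$ totally isotropic. Witt's theorem gives transitivity, and shows that all maximal totally isotropic subspaces of $z^\perp$ have dimension $k$. Anisotropic forms over $\F_q$ have dimension at most two, so $0\le d-1-2k\le2$. On a coset of a totally isotropic subspace, $Q$ is an affine function. This proves (a). In (b), $Q-j$ restricts to a nonzero polynomial of degree at most two. In (c), a line in $S_U$ would lift to a flat of dimension $k+1$.
\end{proof}

It follows from (a) and the definition of $\theta$ that
\begin{equation}\label{eq:theta}
 \frac1{d-1}\le\theta\le\frac2{d-1},\qquad q^d\tau^\theta=q^{(d-1)(1+\theta)}.
\end{equation}

\begin{lemma}\label{lem:sums}
We have $\bigl||S|-q^{d-1}\bigr|\le q^{\lfloor(d-1)/2\rfloor}$, and $|T1(x)|\le3q^{-(d-1)/2}$ for $x\ne0$. If $d\ge3$, there are at least $q^{d-1}/2$ nonzero isotropic vectors. For every $X\subseteq\F_q^d$,
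\begin{equation}\label{eq:null}
 |\{(x,y)\in X^2:Q(x-y)=0\}|\le|X|^2/q+q^{\lfloor d/2\rfloor}|X|.
\end{equation}
\end{lemma}
\begin{proof}
These facts are standard; see~\cite{IK}. For every $t\in\F_q$, Gauss sums give
\[
 \sum_{Q(\xi)=t}\chi(x\cdot\xi)=q^{d-1}\1_{x=0}+\epsilon\,q^{d/2-1}\sum_{s\ne0}\eta_q(s)^d\chi\Bigl(-ts-\frac{Q(x)}{4s}\Bigr),\qquad|\epsilon|=1.
\]
For $t=j$, the last sum has modulus at most $2\sqrt q$ by~\cite{Weil}. At $x=0$ its modulus is $1$ for even $d$ and $\sqrt q$ for odd $d$. For $t=0$, the second term on the right has modulus at most $q^{\lfloor d/2\rfloor}$. Taking $x=0$ counts the isotropic vectors, and Plancherel gives~\eqref{eq:null}.
\end{proof}

\subsection{Energy and interpolation}

Extend functions on $S$ by zero. Write $\norm\cdot_p$ for counting norms, $dx$ for the uniform probability measure on $\F_q^d$, and $\widehat\phi(x)=\sum_\xi\phi(\xi)\chi(x\cdot\xi)$. Then
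\begin{equation}\label{eq:convert}
 \frac{\norm{T\phi}_{L^r(dc)}}{\norm\phi_{L^p(d\sigma)}}=\sP(p)\frac{\norm{\widehat\phi}_{L^r(dx)}}{\norm\phi_p},\qquad\sF(p)=\sP(p)\,\tau^{1/p'-1/r}.
\end{equation}
For $\psi\ge0$, define
\[
 \E(\psi)=\sum_{a+b=c+c'}\psi(a)\psi(b)\psi(c)\psi(c')=\norm{\widehat\psi}_{L^4(dx)}^4.
\]
Thus $\E^{1/4}$ is monotone and subadditive, and $\norm{\widehat\phi}_{L^4(dx)}^4\le\E(|\phi|)$. We identify a measure $\mu$ on $S$ with its mass function, and we put
\[
 w(\mu)=\max\{\mu(F):F\text{ is a flat}\}.
\]

\begin{lemma}\label{lem:interp}
Let $1\le p_1\le2\le s\le\infty$ and $0<\lambda\le1$, and let $(1/p,1/r)=\lambda(1/p_1,1/4)+(1-\lambda)(1/s',1/s)$. If $\phi\ne0$ and $\mu=|\phi|^p/\norm\phi_p^p$, then
\[
 \norm{\widehat\phi}_{L^r(dx)}\le\E(\mu^{1/p_1})^{\lambda/4}\norm\phi_p.
\]
\end{lemma}
\begin{proof}
Put $\phi_z=\mu^{z/p_1+(1-z)/s'}\operatorname{sgn}\phi$. On $\Re z=0$, Hausdorff--Young gives $\norm{\widehat{\phi_z}}_{L^s(dx)}\le1$. On $\Re z=1$, we have $\norm{\widehat{\phi_z}}_{L^4(dx)}^4\le\E(\mu^{1/p_1})$. The three lines argument in the proof of the Riesz--Thorin theorem gives the bound at $z=\lambda$.
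\end{proof}

\section{Energy estimates}

\subsection{An explicit bound}

For a probability measure $\mu$ on $S$, put
\[
 \rho(v)=\sum_a\sqrt{\mu(a)\mu(a+v)},\qquad\pi(v)=\sum_a\mu(a)\mu(a+v).
\]
Then $\rho\le1$, and $\pi$ is a probability measure. For $0\le\gamma\le1$, H\"older's inequality gives
\begin{equation}\label{eq:rhopi}
 \E(\mu^{(3-\gamma)/4})=\sum_v\Bigl(\sum_a\bigl(\mu(a)\mu(a+v)\bigr)^{(3-\gamma)/4}\Bigr)^2\le\sum_v\rho(v)^{1+\gamma}\pi(v)^{1-\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $L=d-k=1+1/\theta$. We claim that $\sum_v\rho(v)^L\le11\tau/2$. Expand the left side as a sum over $v$ and $a_1,\dots,a_L$ with all $a_l,a_l+v\in S$. The involution $((a_l),v)\mapsto((a_l+v),-v)$ preserves this range and all affine dependences among the $a_l$.

Consider first the affinely independent tuples. By AM--GM and the involution, we may replace the summand by $\mu(a_1)\cdots\mu(a_L)$. By~\eqref{eq:right}, $v$ is orthogonal to every $a_l-a_1$. So $a_1+v$ lies in a fixed affine subspace of dimension $d-L+1=k+1$, and these tuples contribute at most $2\tau$.

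Next consider the tuples in which $a_{i+1}$ is the first point lying in the affine span of its predecessors. Summing over the later points gives a power of $\rho(v)$, which is at most one. By AM--GM and the involution, we may replace what remains by
\[
 \mu(a_1)\cdots\mu(a_i)\,\mu(a_{i+1}+v).
\]
Sum over $v$, then over $a_{i+1}$, and then over the other points. The result is at most the largest number of points of $S$ in an affine subspace of dimension $i-1$. Since $i-1\le L-2\le k+1$, the dependent tuples contribute at most $(1+q+\dots+q^k)+2\tau\le7\tau/2$. This proves the claim.

By~\eqref{eq:rhopi} and H\"older's inequality, $\E(\mu^{(3-\theta)/4})\le(\sum_v\rho(v)^L)^\theta$. Hence
\begin{equation}\label{eq:explicit}
 \E(\psi)\le(11\tau/2)^\theta\norm\psi_{4/(3-\theta)}^4\qquad(\psi\ge0\text{ on }S),
\end{equation}
which is the assertion by~\eqref{eq:convert}. In the setting of~\eqref{eq:PX}, we have $\theta\le1/2$ and $\sF(p_d)^4=(q^{d-1}/|S|)^{1+\theta}\le(3/2)^{3/2}$. Finally, $(11/2)^{1/8}(3/2)^{3/8}<1.45$.
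\end{proof}

\subsection{Spheres without lines}

\begin{lemma}\label{lem:noline}
Let $S$ be a sphere without lines in a nondegenerate space of dimension at most three. For every probability measure $\mu$ on $S$,
\[
 \E(\mu^{2/3})\le1-\tfrac1{702}\bigl(1-\max_a\mu(a)\bigr).
\]
\end{lemma}
\begin{proof}
We distribute the pairs and triples of points of $S$ among the possible sums $s$. No three points of $S$ are collinear, so for $a\in S$ the vector $2a$ is not a sum of two distinct points. For each $s$ that is such a sum, list the disjoint pairs $\{a_i,b_i\}$ with $a_i+b_i=s$, and put
\[
 y_i=\sqrt{\mu(a_i)\mu(b_i)},\qquad Y_1=\sum_iy_i,\qquad Y_2=\sum_iy_i^2,\qquad u_s=2\sum_iy_i^{4/3}.
\]
With $M_t=\sum_a\mu(a)^t$, we have $\E(\mu^{2/3})=M_{8/3}+\sum_su_s^2$. The numbers $\Pi_s=2Y_2$ add up to $1-M_2$.

Assign an ordered triple to $s\ne0$ if its set of entries is one of the pairs $\{a_i,b_i\}$, or a three-element subset of their union. Assign it to $s=0$ if its entries include a pair $\{a,-a\}$. No triple is assigned twice. Indeed, if $s=a+b\ne0$, then $a\cdot s=Q(s)/2$. This is nonzero, since otherwise $a+\F_qs\subseteq S$. So the pairs with sum $s$ lie in the hyperplane $\{x:2x\cdot s=Q(s)\}$. This hyperplane determines $s$, and it contains no pair $\{a,-a\}$. Three distinct points of $S$ lie in at most one hyperplane. Hence, if $\Delta_s$ is the $\mu^{\otimes3}$-measure of the triples assigned to $s$, then $\sum_s\Delta_s\le1-M_3$.

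Let $\kappa=25/26$, so that $\kappa^3>8/9$. Suppose that $s\ne0$. Since $\mu(a_i)+\mu(b_i)\ge2y_i$,
\[
 \Delta_s\ge6\sum_iy_i^3+12\sum_{i\ne l}y_i^2y_l+8\sum_{i,l,t\text{ distinct}}y_iy_ly_t\ge3Y_1^3+3Y_1Y_2\ge6Y_1^2Y_2^{1/2},
\]
where the sums are over ordered indices. By H\"older's inequality and AM--GM,
\begin{equation}\label{eq:snonzero}
 u_s^2\le4Y_2^{2/3}Y_1^{4/3}\le(8/9)^{1/3}\Pi_s^{1/3}\Delta_s^{2/3}\le\kappa\bigl(\tfrac13\Pi_s+\tfrac23\Delta_s\bigr).
\end{equation}

Now let $s=0$, and put $z_{il}=\sqrt{y_iy_l}$. Since $Y_1\le1/2$, we have
\[
 \tfrac13\Pi_0\ge\tfrac12Y_2+\tfrac13Y_1Y_2,\qquad
 \Delta_0\ge6\sum_iy_i^3+12\sum_{i\ne l}y_i^2y_l,\qquad
 1-M_2\ge2Y_2+4\sum_{i\ne l}z_{il}^2.
\]
Also $\sum_{i\ne l}y_i^2y_l\ge\sum_{i\ne l}z_{il}^3$. Since $\frac{13}3\kappa=\frac{25}6$, $\frac\kappa2+\frac2{27}>\frac{11}{20}$ and $\frac{25}3\kappa>8$, it follows that
\[
 \kappa\bigl(\tfrac13\Pi_0+\tfrac23\Delta_0\bigr)+\tfrac1{27}(1-M_2)
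 \ge\sum_i\bigl(\tfrac{25}6y_i^3+\tfrac{11}{20}y_i^2\bigr)+\sum_{i\ne l}\bigl(8z_{il}^3+\tfrac4{27}z_{il}^2\bigr).
\]
By AM--GM, $\alpha z^3+\beta z^2\ge4z^{8/3}$ whenever $27\alpha^2\beta\ge256$. Both pairs of coefficients satisfy this condition, so the right side is at least $4\sum_{i,l}z_{il}^{8/3}=u_0^2$.

Put $\omega=\frac13M_2+\frac23M_3$, so that $M_{8/3}\le\omega\le M_2\le\max\mu$. Adding~\eqref{eq:snonzero} and the bound for $u_0^2$ gives
\[
 \E(\mu^{2/3})\le\omega+\kappa(1-\omega)+\tfrac1{27}(1-M_2)\le1-\bigl(\tfrac1{26}-\tfrac1{27}\bigr)(1-M_2).\qedhere
\]
\end{proof}

\subsection{Concentration on flats}

The first lemma will be used in large dimensions.

\begin{lemma}\label{lem:young}
Every probability measure $\mu$ on $S$ satisfies $\E(\mu^{3/4})\le1-\frac1{12}(1-w(\mu))$.
\end{lemma}
\begin{proof}
Let $V=\{v:\rho(v)>11/12\}$. For every $v$,
\[
 \mu\{a:a+v\notin S\}\le\norm{\sqrt\mu-\sqrt\mu(\cdot+v)}_2^2=2-2\rho(v).
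\]
If $v,v'\in V$, this squared norm is less than $1/6$ for $v$ and for $v'$, and therefore less than $4/6$ for $v+v'$. So some $a\in S$ has $a+v,a+v',a+v+v'\in S$. By~\eqref{eq:right}, the span $U$ of $V$ is totally isotropic. Now $\pi(U)$ is the sum of the squares of the $\mu$-measures of the cosets of $U$. Lemma~\ref{lem:geometry}(a) therefore gives $\pi(V)\le w(\mu)$. Apply~\eqref{eq:rhopi} with $\gamma=0$.
\end{proof}

The next two statements will be used in a fixed dimension.

\begin{lemma}\label{lem:light}
For $D\ge0$, $K\ge1$ and $0<\varepsilon<1$, there is $\eta=\eta(D,K,\varepsilon)>0$ with the following property. Suppose that $A\subseteq S$ lies in an affine subspace $W$ of dimension at most $D$, that $|A|\le K\tau$, and that $|A\cap F|\le\eta\tau$ for every flat $F$. Then $\E(\1_A)\le\varepsilon\tau^3$.
\end{lemma}
\begin{proof}
We use induction on $D$. If $W_0=W-W$ is totally isotropic, as it is when $D=0$, then $A$ lies in a flat and $\E(\1_A)\le(\eta\tau)^3$. Otherwise put $\delta=\varepsilon/(32K^2)$. As long as some proper affine subspace of $W$ contains more than $\delta\tau$ of the remaining points, remove those points. This removes at most $K/\delta$ pieces. By induction, each has energy at most $(\delta/2K)^4\varepsilon\tau^3$ if $\eta$ is small enough.

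By~\eqref{eq:right}, the energy of the remainder $A'$ is at most the number of triples in $A'$ with $(a-c)\cdot(b-c)=0$. Fix $c$. The points $a$ with $a-c\perp W_0$ lie in a proper affine subspace of $W$. For every other $a$, so do the admissible points $b$. Hence $\E(\1_{A'})\le2\delta K^2\tau^3=\varepsilon\tau^3/16$. Subadditivity of $\E^{1/4}$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:fixed}
Fix $d$, $K\ge1$ and $\delta>0$, and let $q$ be sufficiently large in terms of these. If a probability measure $\mu$ on $S$ satisfies $\max\mu\le K/\tau$ and $|\operatorname{supp}\mu|\le K\tau$, then
\[
 \E(\mu^{2/3})\le\tau^{1/3}\bigl(1-\tfrac1{702}(1-w(\mu))+\delta\bigr).
\]
\end{proposition}
\begin{proof}
Let $\eta=\eta(d,K,\varepsilon)$, with $\varepsilon$ to be chosen. Remove from $\operatorname{supp}\mu$, for as long as possible, disjoint sets $A_1,\dots,A_J$, each having more than $\eta\tau$ points and each contained in a maximal flat. Then $J\le K/\eta$. By Lemma~\ref{lem:light}, the restriction of $\mu^{2/3}$ to the remainder has energy at most $K^{8/3}\varepsilon\tau^{1/3}$.

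Let $U_i$ be the direction of the flat chosen for $A_i$. Let $\mu_U$ be the restriction of $\mu$ to the union of the $A_i$ with $U_i=U$, and let $m_U$ be its mass. If four maximal flats are not all parallel, the sum of their directions has at least $q\tau$ elements. So $a+b=c+c'$ has at most $\tau^3/q$ solutions with one variable in each. Therefore
\[
 \E\Bigl(\sum_U\mu_U^{2/3}\Bigr)\le\sum_U\E(\mu_U^{2/3})+J^4K^{8/3}\tau^{1/3}/q.
\]
By Young's inequality and H\"older's inequality, cosets $z_1,\dots,z_4\in S_U$ with $z_1+z_2=z_3+z_4$ contribute at most
\[
 \prod_{i=1}^4\norm{\mu_U^{2/3}\1_{z_i}}_{4/3}\le\tau^{1/3}\prod_{i=1}^4\mu_U(z_i)^{2/3}
\]
to $\E(\mu_U^{2/3})$. Since $\mu_U(z_i)\le w(\mu)$, Lemma~\ref{lem:noline} on $S_U$ gives
\[
 \tau^{-1/3}\E(\mu_U^{2/3})\le m_U^{8/3}\Bigl(\frac{701}{702}+\frac{w(\mu)}{702\,m_U}\Bigr)\le m_U\Bigl(\frac{701}{702}+\frac{w(\mu)}{702}\Bigr).
\]
Sum over $U$ and add the remainder by subadditivity of $\E^{1/4}$. Then choose $\varepsilon$ small, and afterwards $q$ large.
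\end{proof}

\subsection{A bilinear estimate}

For nonempty $A\subseteq S$ and $E\subseteq\F_q^d$, let
\[
 \beta=\beta(A,E)=\frac1{|A||E|}\sup_{|f|\le\1_A,\ |g|\le\1_E}\Bigl|\sum_xg(x)\widehat f(x)\Bigr|.
\]
The triangle inequality and Plancherel give
\begin{equation}\label{eq:planch}
 \beta\le1,\qquad\beta^2|A||E|\le q^d.
\end{equation}

\begin{proposition}\label{prop:bilinear}
Put $n=|A|$ and $m=|E|$. Then
\begin{equation}\label{eq:dichotomy}
 \beta^2nm\lesssim q^{d-1}\qquad\text{or}\qquad\beta^4nm\lesssim q^d(\tau/n)^{1/2}.
\end{equation}
Consequently, if $\theta\le1/2$ and $2+4\theta\le t\le\infty$, then
\begin{equation}\label{eq:weak}
 \beta\lesssim\bigl(\sigma(A)^{1+\theta}|E|\bigr)^{-1/t}.
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{eq:planch}, the second alternative holds whenever $\beta^2\lesssim(\tau/n)^{1/2}$. This is so if $n\le\tau$. It is also so if $n>\tau$ and $m\ge q^d/\tau$, since then $\beta^2\le\tau/n$. Next, Cauchy--Schwarz in $\xi$ and Lemma~\ref{lem:sums} give
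\[
 (\beta nm)^2\lesssim n\bigl(q^{d-1}m+q^{(d-1)/2}m^2\bigr).
\]
So either the first alternative holds or $\beta^2\lesssim q^{(d-1)/2}/n$. This settles the case $n\ge q^{d-1}/\tau$.

It remains to treat $\tau<n<q^{d-1}/\tau$ and $m<q^d/\tau$. Here $e\in\{2,3\}$. Choose a totally isotropic subspace $U$ of dimension $k$ uniformly at random. By transitivity, all points of $S$ have the same probability $\varpi$ of lying in $U^\perp$, and $\varpi\approx\tau q^{e-1}/q^{d-1}=1/\tau$. Let $G_U$ count the points of $E$ in each coset of $U$, and let $H_U$ count the points of $A$ in each coset belonging to $S_U$. We claim that
\begin{equation}\label{eq:moments}
 \Ex\norm{G_U}_2^2\lesssim m,\qquad\Ex\norm{H_U}_2^2\lesssim n/\tau.
\end{equation}
This is clear if $k=0$, so assume $d\ge4$. A nonzero isotropic vector lies in $U$ with probability at most $2\tau q^{1-d}$. By~\eqref{eq:null} and $\lfloor d/2\rfloor\le d-1-k$, there are $O(q^{d-1}m/\tau)$ pairs in $E$ with isotropic difference. This proves the first bound.

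Distinct points $a,b\in A$ can share a coset in $S_U$ only if $a\cdot b=j$. Given $U\subseteq a^\perp$, the probability that $b-a\in U$ is at most $2\tau q^{2-d}$. To count these pairs, apply~\eqref{eq:null} to the form $Q(\xi)-js^2$ on $\F_q^{d+1}$ and the set $\{(sa,s):a\in A,\ s\ne0\}$. Each pair with $a\cdot b=j$ produces $(q-1)^2$ isotropic differences, and $\lfloor(d+1)/2\rfloor=d-1-k$. So the number of pairs is at most
\[
 \frac{n^2}q+\frac{q^{d-1}n}{(q-1)\tau}\lesssim\frac{q^{d-2}n}\tau.
\]
Hence $\Ex\norm{H_U}_2^2\lesssim\varpi n$, which proves~\eqref{eq:moments}.

The function $H_U$ has integer values. Applying~\eqref{eq:explicit} to $S_U$, we obtain
\[
 \E(\1_{A\cap U^\perp})\le\E(H_U)\lesssim\norm{H_U}_{8/5}^4\le\norm{H_U}_2^5.
\]
Now $f=\varpi^{-1}\Ex(f\1_{U^\perp})$, and the Fourier transform of $f\1_{U^\perp}$ is constant on cosets of $U$. H\"older's inequality on $\F_q^d/U$, the bound $\norm{G_U}_{4/3}^2\le m\norm{G_U}_2$, and~\eqref{eq:moments} give
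\[
 \beta nm\lesssim\tau\Bigl(\frac{q^d}\tau\Bigr)^{1/4}\Ex\bigl(\norm{H_U}_2^{5/4}\norm{G_U}_{4/3}\bigr)\lesssim\tau\Bigl(\frac{q^d}\tau\Bigr)^{1/4}\Bigl(\frac n\tau\Bigr)^{5/8}m^{3/4}.
\]
This is the second alternative.

Since $\beta\le1$, it suffices to prove~\eqref{eq:weak} for $t=2+4\theta$. The first alternative implies it directly. A geometric mean of the second with~\eqref{eq:planch} gives $\beta^{2+4\theta}nm\lesssim q^d(\tau/n)^\theta$, which is~\eqref{eq:weak} by~\eqref{eq:theta}.
\end{proof}

\section{Proof of the main results}

Fix $r>2$. We consider spheres with $\theta\le1/3$ and $r\ge2+6\theta$, and we let $q^d\to\infty$. Implied constants, and the positive constants $c$ and $C$, may now depend on $r$.

By Lemma~\ref{lem:sums} and $\norm{T1}_2^2=q^d/|S|$,
\begin{equation}\label{eq:C}
 0\le\sC^r-1\lesssim q^{1-(d-1)(r-2)/2}\le q^{-(d-1)(r-2)/3}\to0.
\end{equation}
Here we used $(d-1)(r-2)\ge6$. Define $\theta_*$ and $p_*$ by
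\[
 (q^d/\tau)(\tau/|S|)^{1+\theta_*}=\sC^r,\qquad p_*'=r/(1+\theta_*),
\]
so that $\sF(p_*)=\sC$. With $\theta$ in place of $\theta_*$, the left side of the first equation is $(q^{d-1}/|S|)^{1+\theta}$, which tends to one. Since $|S|/\tau\gtrsim q^{(d-1)/2}$, we get
\begin{equation}\label{eq:close}
 |\theta_*-\theta|\,d\log q\to0.
\end{equation}
We may therefore assume that $\theta/2\le\theta_*\le2\theta\le(r-2)/3$. Then $r'<p_*\le2-c$, and~\eqref{eq:weak} holds with $\sigma(A)^{1+\theta_*}$ in place of $\sigma(A)^{1+\theta}$.

\begin{proposition}\label{prop:transition}
If $q^d$ is large enough, every extremizer for $(p_*,r)$ is a modulate of $1$ or of the indicator of a maximal flat.
\end{proposition}

The proof occupies the next three subsections. In them we write $p=p_*$ and $R=R^*_S(p\to r)\ge\sC\ge1$, and $f$ is an extremizer with $\norm f_{L^p(d\sigma)}=1$. Put
\[
 g=R^{1-r}|Tf|^{r-2}Tf,\qquad\phi=|S|^{-1/p}f,\qquad\mu=|\phi|^p,\qquad\nu=|g|^{r'}=|Tf|^r/R^r.
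\]
Both $\mu$ and $\nu$ are probability measures. By~\eqref{eq:convert} and $R\ge\sF(p)$,
\begin{equation}\label{eq:lower}
 \norm{\widehat\phi}_{L^r(dx)}\ge\tau^{\theta_*/r}.
\end{equation}
We have $\langle Tf,g\rangle=R$ and $\norm{T^*g}_{L^{p'}(d\sigma)}\le R$. Equality in H\"older's inequality forces $T^*g=R|f|^{p-2}f$. Hence, for all sets $A$ and $E$,
\begin{equation}\label{eq:EL}
 \langle T(f\1_A),g\rangle=R\mu(A),\qquad\langle Tf,g\1_E\rangle=R\nu(E).
\end{equation}

\subsection{Extremizers have a single scale}

\begin{lemma}\label{lem:scale}
We have $R\lesssim1$. Moreover, there are $c_0=c_0(r)\in(0,1]$ and a real number $n>0$ such that, with $m=(|S|/n)^{1+\theta_*}$, the sets
\[
 A^K=\{\xi:K^{-1}\le n\mu(\xi)\le K\},\qquad E^K=\{x:K^{-1}\le m\nu(x)\le K\}
\]
satisfy $\mu(A^K),\,\nu(E^K)\ge1-O(K^{-c_0})$ for all $K\ge1$.
\end{lemma}
\begin{proof}
For $i,l\in\mathbb Z$, let
\[
 A_i=\{2^i\le|f|^p<2^{i+1}\},\qquad E_l=\{2^{-(1+\theta_*)l}\le\nu<2^{-(1+\theta_*)(l-1)}\},
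\]
and put $f_i=f\1_{A_i}$, $g_l=g\1_{E_l}$, $a_i=\mu(A_i)$ and $b_l=\nu(E_l)$. Then $\sigma(A_i)\le2^{-i}a_i$ and $|E_l|\le2^{(1+\theta_*)l}b_l$. For $t\ge2+4\theta$, \eqref{eq:weak} gives
\[
 |\langle Tf_i,g_l\rangle|\lesssim2^{(1+\theta_*)(l-i)(1/r-1/t)}\,a_i^{1-(1+\theta_*)/t}\,b_l^{1-1/t}.
\]
The exponents of $a_i$ and $b_l$ are positive and have sum at least one. Take $t=\infty$ if $l\le i$, and $t=(2r+2)/3\in[2+4\theta,r)$ if $l>i$. We obtain
\begin{equation}\label{eq:offdiag}
 |\langle Tf_i,g_l\rangle|\lesssim2^{-c|i-l|}(a_i+b_l).
\end{equation}
Summing over $i$ and $l$ gives $R\lesssim1$.

Put $a(s)=\sum_{i\ge s}a_i$, $b(s)=\sum_{l\ge s}b_l$ and $W(s)=\max\{a(s),b(s)\}$. By~\eqref{eq:EL}, $Ra(s+L)$ is the pairing of $T\sum_{i\ge s+L}f_i$ with $g$. Estimate the contribution of $\sum_{l\ge s}g_l$ by the operator norm, and the rest by~\eqref{eq:offdiag}. Treat $b(s+L)$ in the same way. This gives
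\begin{equation}\label{eq:tails}
 W(s+L)\le a(s)^{1/p}b(s)^{1/r'}+C2^{-cL}\qquad(L\ge0).
\end{equation}
Choose $i_0$ so that $\sum_{i>i_0}a_i$ and $\sum_{i<i_0}a_i$ are both at most $1/2$. Since $2^{-1/p}\le2^{-1/2}<3/4$, we have $W(s_0)\le3/4$ for some $s_0=i_0+O(1)$.

There is $\gamma=\gamma(r)>0$ with $1/p+1/r'\ge1+2\gamma$. If $W(s)\le\omega\le3/4$, then~\eqref{eq:tails} gives $W(s+L)\le\omega^{1+\gamma}$ for some $L=O(\log(1/\omega))$. After $J$ steps we reach $s_J=i_0+O((1+\gamma)^J)$ with $W(s_J)\le(3/4)^{(1+\gamma)^J}$. Since $W$ is nonincreasing, $W(i_0+s)\lesssim2^{-cs}$ for all $s\ge0$. The same argument applies to the lower tails. Take $n=2^{-i_0}|S|$.
\end{proof}

\subsection{The two possible limits}

\begin{lemma}\label{lem:limits}
Every sequence of normalized extremizers with $q^d\to\infty$ has a subsequence along which $\norm{Tf}_\infty\to1$ or $w(\mu)\to1$.
\end{lemma}
\begin{proof}
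In this proof, constants may also depend on the sequence. Put $K_1=(q^{(d-1)/2}/m)^{1/2}$. After passing to a subsequence, $K_1^{c_0}/d$ either tends to infinity or is bounded.

\emph{Case 1: $K_1^{c_0}/d\to\infty$.} The set $E=E^{K_1}$ has at most $q^{(d-1)/2}/K_1$ points. By Lemma~\ref{lem:sums}, the matrix $(T1(x-y))_{x,y\in E}$ has norm at most $1+3/K_1$. This bounds the squared norm of $T:L^2(d\sigma)\to L^2(E,dc)$. Interpolation with the $L^1\to L^\infty$ bound gives $\sum_E|Tf|^{p'}\le1+3/K_1$. Therefore
\[
 1-O(K_1^{-c_0})\le R^r\nu(E)=\sum_E|Tf|^r\le(1+3/K_1)\norm{Tf}_\infty^{r-p'}.
\]
Since $r-p'=p'\theta_*\ge1/d$ and $\norm{Tf}_\infty\le1$, it follows that $\norm{Tf}_\infty\to1$.

\emph{Case 2: $K_1^{c_0}/d$ is bounded.} Then $m\gtrsim d^{-C}q^{(d-1)/2}$. We first show that
\begin{equation}\label{eq:nsmall}
 (\tau/n)^\theta\lesssim1,\qquad n\lesssim d^C\tau.
\end{equation}
For a large constant $K$, the sets $A=A^K$ and $E=E^K$ satisfy $|A|\approx n$, $|E|\approx m$ and
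\[
 \tfrac12\le|\langle T(f\1_A),g\1_E\rangle|\lesssim\beta(A,E)\,(n/|S|)^{1/p'}m^{1/r}=\beta(A,E).
\]
Thus $\beta(A,E)\approx1$. By~\eqref{eq:close} and~\eqref{eq:theta},
\[
 nm\approx q^{d-1}(|S|/n)^\theta\approx q^d(\tau/n)^\theta.
\]
So~\eqref{eq:planch} gives the first bound in~\eqref{eq:nsmall}. The second alternative in~\eqref{eq:dichotomy} gives $n\lesssim\tau$, because $\theta\le1/3$. The first alternative gives $(|S|/n)^\theta\lesssim1$, and hence $m^\theta\lesssim1$. But $m^\theta\gtrsim q^{1/2}$ by~\eqref{eq:theta}. So in that event $q\lesssim1$, and $n\lesssim q^{d-1}/m\lesssim d^Cq^{(d-1)/2}\lesssim d^C\tau$. This proves~\eqref{eq:nsmall}.

Put $\phi_K=\phi\1_{A^K}$. Since $\phi$ attains the operator norm, \eqref{eq:lower} and Lemma~\ref{lem:scale} give
\begin{equation}\label{eq:trunc}
 \norm{\widehat{\phi_K}}_{L^r(dx)}\ge\bigl(1-O(K^{-c_0/2})\bigr)\tau^{\theta_*/r}.
\end{equation}
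We pass to a further subsequence, along which either $d\to\infty$, or $d$ and $k$ are constant.

\emph{Case 2a: $d\to\infty$.} Take $K=d$. By H\"older's inequality, \eqref{eq:nsmall} and $\theta_*\lesssim1/d$,
\[
 \norm{\phi_K}_{r'}\le(Kn)^{\theta_*/r}\le(1+o(1))\tau^{\theta_*/r}.
\]
Let $\mu'=|\phi_K|^{r'}/\norm{\phi_K}_{r'}^{r'}$. Apply Lemma~\ref{lem:interp} to the pair $(r',r)$, with $p_1=4/3$ and $s\in\{2,\infty\}$. Here $\lambda$ depends only on $r$, so~\eqref{eq:trunc} gives $\E((\mu')^{3/4})\ge1-o(1)$. By Lemma~\ref{lem:young}, there are flats $F$ with $\mu'(F)\to1$. H\"older's inequality, Hausdorff--Young and~\eqref{eq:trunc} now give
\[
 \tau^{\theta_*/r}\mu(F)^{1/p}\ge\norm{\phi_K\1_F}_{r'}=(1-o(1))\norm{\phi_K}_{r'}\ge(1-o(1))\tau^{\theta_*/r}.
\]
Hence $w(\mu)\to1$.

\emph{Case 2b: $d$ and $k$ are constant.} Then $q\to\infty$, and $n\approx\tau$ by~\eqref{eq:nsmall}. Fix a large $K$, and define $p_0$ by $p_0'=r/(1+\theta)$. By~\eqref{eq:close}, we have $\tau^{\theta_*-\theta}\to1$, and $|\phi|^{p_0}=(1+o(1))\mu$ uniformly on $A^K$. Thus $\norm{\phi_K}_{p_0}\le1+o(1)$, and
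\[
 \mu'=\frac{|\phi_K|^{p_0}}{\norm{\phi_K}_{p_0}^{p_0}}=(1+o(1))\frac{\mu\1_{A^K}}{\mu(A^K)}
\]
satisfies the hypotheses of Proposition~\ref{prop:fixed} with $O(K)$ in place of $K$.

Apply Lemma~\ref{lem:interp} to $(p_0,r)$ with $p_1=3/2$ and $\lambda=12\theta/r$. We need $s\in[2,\infty]$ with $(1-\lambda)/s=(1-3\theta)/r$. It exists because $\theta\le1/3$ and $r\ge2+6\theta$. With~\eqref{eq:trunc}, we obtain
\[
 \E((\mu')^{2/3})\ge\bigl(1-O(K^{-c_0/2})-o(1)\bigr)\tau^{1/3}.
\]
Proposition~\ref{prop:fixed} gives $\liminf w(\mu')\ge1-O(K^{-c_0/2})$, and the same bound follows for $w(\mu)$. Since $K$ is arbitrary, $w(\mu)\to1$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Proposition~\ref{prop:transition}]
Suppose that there is a sequence of counterexamples with $q^d\to\infty$, and apply Lemma~\ref{lem:limits}. We use Taylor's inequality
\begin{equation}\label{eq:taylor}
 |u+v|^r\le|u|^r+r\Re(|u|^{r-2}u\bar v)+C(|u|^{r-2}|v|^2+|v|^r).
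\end{equation}

Suppose first that $\norm{Tf}_\infty\to1$. After a modulation, $\alpha=\int f\,d\sigma\to1$. For $1<p\le2$, the $L^p$ norm satisfies
\[
 \Bigl\lVert\frac{u+v}2\Bigr\rVert^2+(p-1)\Bigl\lVert\frac{u-v}2\Bigr\rVert^2\le\frac{\norm u^2+\norm v^2}2;
\]
see~\cite{BCL}. Write $f/\alpha=1+f_0$, so that $f_0$ has mean zero, and put $t=\norm{f_0}_{L^p(d\sigma)}$. Take $u=1+f_0$ and $v=1$. Since $1+f_0/2$ has norm at least one,
\[
 |\alpha|^{-2}=\norm{1+f_0}_{L^p(d\sigma)}^2\ge1+\tfrac12(p-1)t^2.
\]
In particular, $t\to0$. Now sum~\eqref{eq:taylor} over $x$ with $u=T1$ and $v=Tf_0$. The function $T^*(|u|^{r-2}u)$ is invariant under the orthogonal group. It is therefore constant on $S$, and the linear term vanishes. Also $v(0)=0$ and $\norm v_r\lesssim t$. Hence
\[
 \sC^r(1+ct^2)\le R^r\norm{1+f_0}_{L^p(d\sigma)}^r\le\sC^r+O\bigl((\sC^r-1)^{1-2/r}t^2+t^r\bigr).
\]
By~\eqref{eq:C}, eventually $t=0$. So $f$ is constant, a contradiction.

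Suppose next that $w(\mu)\to1$. There are maximal flats $F=z+U$ with $t=\norm{f\1_{S\setminus F}}_{L^p(d\sigma)}\to0$. Take $u=T(f\1_F)$ and $v=T(f\1_{S\setminus F})$. We have $u(x+y)=\chi(y\cdot z)u(x)$ for $y\in U^\perp$, and $|u|^{r-2}u$ obeys the same rule. All its frequencies therefore lie in $F$, so it is orthogonal to $v$. Summing~\eqref{eq:taylor} gives
\[
 R^r\le R^r(1-t^p)^{r/p}+O(t^2).
\]
Thus $t^p\lesssim t^2$. Since $p\le2-c$, eventually $t=0$, and $\phi$ is supported on $F$. By~\eqref{eq:lower}, equality now holds throughout
\[
 \norm{\widehat\phi}_{L^r(dx)}\le\norm\phi_{r'}\le\tau^{\theta_*/r}\norm\phi_p.
\]
Since $r'<p$, the modulus of $\phi$ is constant on $F$. So equality also holds in
\[
 \norm{\widehat\phi}_{L^r(dx)}^r\le\norm{\widehat\phi}_\infty^{r-2}\norm\phi_2^2\le\norm\phi_1^{r-2}\norm\phi_2^2=\norm\phi_{r'}^r.
\]
Hence $|\widehat\phi(x_0)|=\norm\phi_1$ for some $x_0$, and $f$ is a modulate of $\1_F$. This is again a contradiction.
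\end{proof}

\subsection{The remaining exponents}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Extremizers exist because the spaces have finite dimension. So Proposition~\ref{prop:transition} settles the case $p=p_*$. Note that $\sF$ is strictly decreasing in $p$, and that $\sP(p)\ge\sF(p)$ exactly when $p\le r'$.

For $p\le r'$, Hausdorff--Young and~\eqref{eq:convert} show that the norm is $\sP(p)$. For $p>p_*$,
\[
 \norm{Tf}_r\le\sC\norm f_{L^{p_*}(d\sigma)}\le\sC\norm f_{L^p(d\sigma)}.
\]
Equality requires $f$ to have constant modulus on $S$ and to be extremal at $p_*$. So $f$ is a modulate of $1$.

Let $r'<p<p_*$ and $\norm f_{L^p(d\sigma)}=\norm g_{r'}=1$. Define
\[
 \frac1{p(z)}=\frac{1-z}{r'}+\frac z{p_*},\qquad f_z=|f|^{p/p(z)}\operatorname{sgn}f,\qquad\Phi(z)=\frac{\langle Tf_z,g\rangle}{\sF(p(z))}.
\]
The function $\Phi$ is bounded and holomorphic on the strip $0\le\Re z\le1$, and $|\Phi|\le1$ on its boundary. So the norm is $\sF(p)$. If the pair $f,g$ attains it, then $|\Phi|\equiv1$ by the maximum principle, and $f_1$ is extremal at $p_*$. Thus $f_1$, and with it $f$, belongs to one of the two families. Modulates of $1$ are excluded because $\sC<\sF(p)$.
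\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\theta=2/(d+1)\le1/3$, so Theorem~\ref{thm:general} applies with $r=4$. We have $|S|=q^{d-1}-q^h$; see~\cite[Section~2.2]{PX}. Hence
\[
 \sF(p_d)^4=(1-q^{-h})^{-(1+\theta)}\ge1+q^{-h},\qquad\sC^4=1+O(q^{1-2h}),
\]
by~\eqref{eq:theta} and~\eqref{eq:C}. Since $h\ge2$, we get $\sF(p_d)>\sC$ when $q^d$ is large. Thus $4/3<p_d<p_*$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

Let $F=z+U$ be a maximal flat and let $f=\1_F+\1_{-F}$. Then $|\widehat f(x)|=\tau\1_{U^\perp}(x)|1+\chi(2x\cdot z)|$, and $x\cdot z$ is equidistributed on $U^\perp$. Let $X=\frac12|1+\chi(t)|^2$, with $t$ uniform in $\F_q$. It has mean $1$ and variance $1/2$, and $0\le X\le2$. On the critical line $r=(1+\theta)p'$,
\[
 \frac{\norm{Tf}_r^r}{\norm f_{L^p(d\sigma)}^r}=\sF(p)^r\cdot2^{1+\theta-r/2}\,\Ex X^{r/2}.
\]
For $r=4$, the factor multiplying $\sF(p)^r$ is $6/2^{3-\theta}$. This is the two-point example behind the exponent $\log_26$ of Kane and Tao~\cite{KT}. If $\theta>1/3$, then $\theta\ge1/2$ and the factor exceeds $1.06$. In particular, the conclusion of Theorem~\ref{thm:main} fails for $d=3$ and every $q$. For $d\ge3$, both $\sF(p)$ and $\sC$ tend to one as $q\to\infty$. So~\eqref{eq:formula} fails at $r=4$ for large $q$ whenever $d\ge3$ and $\theta>1/3$.

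For $p=2$ and $r=2+2\theta$, the factor is $\Ex X^{1+\theta}$, which exceeds one by an amount depending only on $\theta$. The first estimate in~\eqref{eq:C} gives $\sC^r=1+O(q^{-k\theta})$. So, for fixed $d$ with $k\ge1$, formula~\eqref{eq:formula} also fails at these exponents when $q$ is large.

\section{An application to signal recovery}

Following the uncertainty argument of Donoho and Stark~\cite{DS}, Pham and Xue~\cite[Theorem~4.1]{PX} proved the statement below with an unspecified $\varepsilon_d>0$ in place of $1/2$. Theorem~\ref{thm:main} supplies the optimal value.

\begin{theorem}
Assume the hypotheses of Theorem~\ref{thm:main}. Let $\Sigma$ be a nonempty subset of a translate of $S$, and let $M$ be a positive integer with
\[
 M\,|\Sigma|^{(d-1)/(d+1)}<\tfrac12\,q^{\,d-1+4/(d+1)}.
\]
If two functions on $\F_q^d$ have at most $M$ nonzero entries each, and have the same Fourier coefficients outside $\Sigma$, then they are equal.
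\end{theorem}
\begin{proof}
After a modulation, we may assume that $\Sigma\subseteq S$. A nonzero difference of the two functions has the form $\widehat\phi$ with $\phi$ supported on $\Sigma$, and it has at most $2M$ nonzero entries. By Plancherel, Cauchy--Schwarz, Theorem~\ref{thm:main} and H\"older's inequality,
\[
 \norm\phi_2^4\le\frac{2M}{q^d}\norm{\widehat\phi}_{L^4(dx)}^4\le\frac{2M}{q^d}\,\tau^\theta\norm\phi_{p_d}^4\le\frac{2M}{q^d}\,\tau^\theta|\Sigma|^{1-\theta}\norm\phi_2^4.
\]
Since $q^d\tau^{-\theta}=q^{d-1+4/(d+1)}$, this contradicts the hypothesis.
\end{proof}

When $\Sigma$ is a maximal flat, the condition reads $M<q^{h+2}/2$. The example in~\cite[Section~4.3]{PX}, which splits the support of $\widehat{\1_\Sigma}$ into two nearly equal parts, shows that uniqueness fails at the next integer $M=(q^{h+2}+1)/2$.

\end{document}
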